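# The quasi-two-dimensional Bose gas: reduction to hard discs with optimal error, and the second-order energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three-dimensional bosons with a repulsive interaction of scattering length $a$, hard cores allowed, confined to a layer of thickness $h$. We prove that the ground state energy per particle equals that of a two-dimensional hard-disc gas, whose diameter is the exact scattering length of the confined two-body problem. The error is $O\big(\rho^2a^2(1+\frac ah\log^2(\rho ah))\big)$, where $\rho$ is the planar density. The bound holds in the whole strong-confinement regime, uniformly in the particle number, and without assuming $a/h\to0$. The order $\rho^2a^2$ is optimal. As a consequence we obtain the second-order expansion of the energy in the thermodynamic limit whenever $\rho h^2\to0$.

## 1. Introduction and results

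Write $\mathbf x=(x,z)\in\mathbb R^2\times\mathbb R$ and consider, as a quadratic form on bosonic wave functions,
$$H=\sum_{i=1}^N\Big(-\Delta_i+V(x_i)+h^{-2}V^\perp(z_i/h)\Big)+\sum_{i<j}v_a(\mathbf x_i-\mathbf x_j),\qquad v_a=a^{-2}v(\cdot/a).$$
As in Schnee and Yngvason [SY], $v:\mathbb R^3\to[0,\infty]$ is radial, compactly supported and has scattering length $1$, while $V^\perp$ is locally bounded and tends to $\infty$. Both are fixed. Let $s>0$ and $e^\perp$ be the normalized ground state and the ground state energy of $-\partial_z^2+V^\perp$, and put $I=\int s^4$. Define
$$E_N^{\rm 3D}=\inf\operatorname{spec}H-Ne^\perp/h^2 .$$
Let $e(\rho)$ be the thermodynamic limit of $E_N^{\rm 3D}/N$ at planar density $\rho$, with $V$ replaced by a Dirichlet square.

### 1.1 Previous results

Schnee and Yngvason [SY] obtained the leading order. Put $a_{\rm SY}=he^{-h/(2aI)}$ and $g_{\rm SY}=|\log(\rho a_{\rm SY}^2)|^{-1}$. They proved
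$$e(\rho)=4\pi\rho g_{\rm SY}(1+o(1))\qquad\text{as } a/h\to0,\quad h^2\rho g_{\rm SY}\to0,$$
and the corresponding Gross–Pitaevskii limit in traps.

Chen, Wu and Zhang [CWZ] obtained second-order expansions for smooth potentials on a thin torus. They work in the Gross–Pitaevskii regime, where $Ng_{\rm SY}$ is of order one and $a/h\to0$.

For the strictly two-dimensional gas, the leading order is due to Lieb and Yngvason [LY]. Fournais, Girardot, Junge, Morin and Olivieri [FGJMO, Theorem 1.1] proved that the energy per particle of hard discs of diameter $a_*$ satisfies, for some $\eta>0$ and small $\rho a_*^2$,
$$e^{\rm hd}(\rho)=4\pi\rho Y\Big(1-Y|\log Y|+\big(2\gamma_E+\tfrac12+\log\pi\big)Y\Big)+O(\rho Y^{2+\eta}).\tag{1}$$
Here $Y=|\log(\rho a_*^2)|^{-1}$ and $\gamma_E$ is Euler's constant.

For the confined gas in the thermodynamic limit, or with hard cores, I know of no rigorous result beyond leading order. For physical predictions see [PS, IKSPB].

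### 1.2 The exact scattering length

Let $h=1$ and $\sigma(dz)=s(z)^2dz$. Write $\xi=(x,z_1,z_2)$ and $d\xi=dx\,\sigma(dz_1)\sigma(dz_2)$, and let $\Pi$ denote the $\sigma$-average over the transverse variables. Let $W(\xi)\in[0,\infty]$ be radial in $x$ and vanish for $|x|>R/2$. Put
$$Q_W(\psi)=\int\Big(2|\nabla_x\psi|^2+|\partial_{z_1}\psi|^2+|\partial_{z_2}\psi|^2+W|\psi|^2\Big)d\xi,$$
$$\mathcal X=\{\phi\in H^1(d\xi):\ \Pi\phi=0\text{ for }|x|\ge R\},\qquad \mathcal C(W)=\min_{\psi\in1+\mathcal X}Q_W(\psi).$$
Regarding $v_a$ as the function $v_a(x,z_1-z_2)$, define $a_*$ by
$$\mathcal C(v_a)=\frac{4\pi}{\log(R/a_*)}.\tag{2}$$
This does not depend on $R$ (Section 2.1). For general $h$, set $a_*(a,h)=h\,a_*(a/h,1)$.

For $z$-independent potentials, (2) is the usual definition of the two-dimensional scattering length. In particular, the potential $v_{\rm hd}$, equal to $\infty$ for $|x|\le a_*$ and $0$ otherwise, has $\mathcal C(v_{\rm hd})=\mathcal C(v_a)$. Let $E_N^{\rm hd}$ be the ground state energy of $N$ two-dimensional bosons with interaction $v_{\rm hd}$ in the potential $V$.

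### 1.3 New results

For $\rho>0$ put
$$\varepsilon=\rho ah,\qquad g=\Big(\frac ha+\log_+\frac1{\rho h^2}\Big)^{-1},\qquad m=\rho g .$$
The quantity $m$ is the scale of the energy per particle. For $a\le h$,
$$h^2m\le\varepsilon\le h^2m\Big(1+\frac ah\log_+\frac1\varepsilon\Big).\tag{3}$$
Thus $\varepsilon\to0$ is equivalent to the strong-confinement condition $h^2m\to0$.

**Theorem 1.** *Given $v$, $V^\perp$ and $C_0$, there are $\varepsilon_0,C>0$ with the following property. Let $0<a\le h$, $N\ge2$ and $\varepsilon\le\varepsilon_0$. Let $V\ge0$ tend to infinity at infinity and satisfy*

- *(V1) $m+V(x)\le C_0e^{\sqrt m|x-y|}(m+V(y))$ for all $x,y$;*
- *(V2) $V\le C_0m$ on some square of area $N/\rho$.*

*Then*
$$\frac1N\big|E_N^{\rm 3D}-E_N^{\rm hd}\big|\le C\rho^2a^2\Big(1+\frac ah\log^2\varepsilon\Big).\tag{4}$$
*The same bound holds for $|e(\rho)-e^{\rm hd}(\rho)|$.*

The next statement concerns the traps in the main theorem of [SY].

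**Corollary 2.** *Let $V=L^{-2}V_1(\cdot/L)$, where $V_1$ is fixed and $V_1(x)\asymp|x|^\alpha$ with $\alpha>0$. Define the density $\rho$ by $m=L^{-2}(1+N/(\rho L^2))^{\alpha/2}$. If $a\le h$ and $\varepsilon$ is small, then $E_N^{\rm hd}\asymp Nm$ and*
$$\frac{E_N^{\rm 3D}}{E_N^{\rm hd}}=1+O\Big(\varepsilon\big(1+\tfrac ah|\log\varepsilon|^3\big)\Big).$$

**Corollary 3.** *As $\rho h^2\to0$, uniformly in $0<a\le h$,*
$$e(\rho)=4\pi\rho Y\Big(1-Y|\log Y|+\big(2\gamma_E+\tfrac12+\log\pi\big)Y\Big)+O\Big(\rho Y^2\big[Y^\eta+\rho h^2\log^4(\rho h^2)\big]\Big).$$
*At fixed $a/h$, we have $e(\rho)-e^{\rm hd}(\rho)=O(\rho Y^k)$ for every $k$.*

At second order the prefactor in $a_*$ matters. Let $\mathfrak k_t$ be the kernel of $e^{-t(-\partial_z^2+V^\perp-e^\perp)}$, and set
$$\mathcal J(t)=\iint s(z)^2\mathfrak k_t(z,z')^2s(z')^2\,dz\,dz',\qquad b_\perp=\frac1{I^2}\int_0^\infty\Big(\mathcal J(t)-\frac I{\sqrt{8\pi t}}-I^2\mathbf 1_{t>1}\Big)\frac{dt}t .$$

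**Theorem 4.** *Assume in addition that $|V^\perp(z)|\le Ce^{C|z|}$.*

*(i) As $a/h\to0$, $\;a_*=\sqrt8\,e^{-(\gamma_E+b_\perp)/2}\,a_{\rm SY}\,(1+o(1))$.*

*(ii) There are parameters as in Theorem 1 with $\varepsilon\to0$, $\frac ah\log^2\varepsilon\to0$ and $E_N^{\rm hd}-E_N^{\rm 3D}\ge cN\rho^2a^2$.*

For $V^\perp=z^2/4$ one has $\mathcal J=I^2(1-e^{-2t})^{-1/2}$. With $\ell_z=\sqrt2h$, numerical evaluation of (i) gives $a_*\approx2.09\,\ell_ze^{-\sqrt{\pi/2}\,\ell_z/a}$, the value obtained by Petrov and Shlyapnikov [PS].

All these results concern the energy only. No explicit second-order formula is claimed for $\rho h^2\gtrsim1$.

**Method.** We deform $v_a$ into $v_{\rm hd}$ at constant scattering length and show that the energy is almost stationary. This is a quantitative form of the idea behind Tan's adiabatic relation [T].

Several tools come from earlier work:

- nearest-neighbour trial functions (Dyson [D]);
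- Neumann cells [LY];
- the subsolution property of square roots of reduced densities [HO];
- Feynman–Kac bounds on few-particle densities (Lieb and Seiringer [LS]).

**Conventions.** By scaling, $h=1$ and $a\le1$. Constants depend only on $v,V^\perp,C_0$, and $\varepsilon_0$ is chosen last. Pointwise inequalities hold almost everywhere.

We divide wave functions by $\prod s(z_i)$. The one-particle measure becomes $d\mathbf x=dx\,\sigma(dz)$, and the one-particle operator becomes $-\mathcal L+V$, where
$$\mathcal L=\Delta_x+\mathcal A,\qquad\mathcal A=s^{-2}\partial_zs^2\partial_z .$$
The operator $\mathcal A$ generates a symmetric Markov diffusion with a spectral gap $\gamma>0$.

Since $s''\ge s$ for large $|z|$, we have $s\in L^1\cap L^\infty$ and $s'\in L^\infty$. Comparison of $\mathfrak k_t$ with the free kernel gives
$$\|e^{t\mathcal A}f\|_{L^2(\sigma)}\le C(1+t^{-1/4})\int|f|s\,dz,\qquad\|s\,e^{\mathcal A}f\|_\infty\le C\|f\|_{L^2(\sigma)}.\tag{5}$$

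## 2. Two-body estimates

Fix $r_0\ge1$ larger than $\max(1,\|s\|_\infty)$ times the range of $v$, and put $R=4r_0$. Let $\mathsf h_0=-2\Delta_x-\mathcal A_1-\mathcal A_2$.

### 2.1 The scattering solution

The gap and the Dirichlet Poincaré inequality give
$$\|\phi\|_2^2\le CQ_0(\phi)\qquad(\phi\in\mathcal X).\tag{6}$$
Hence $\mathcal C(W)$ has a unique minimizer $\psi_R$. It is radial in $x$, and $Q_W$-orthogonal to all elements of $\mathcal X$ of finite energy. Put
$$\psi=\psi_R+\frac{\mathcal C(W)}{4\pi}\log_+\frac{|x|}R .$$

We claim that $(\mathsf h_0+W)\psi=0$ weakly. Let $\phi$ be a radial test function of finite energy, and let $t$ be the value of $\Pi\phi$ at $|x|=R$. Then $\phi-\mathbf 1_{|x|>R}(\Pi\phi-t)-t\psi_R\in\mathcal X$, so $Q_W(\psi_R,\phi)=t\,\mathcal C(W)$. The logarithmic term contributes $-t\,\mathcal C(W)$, which proves the claim.

Freezing $\Pi\psi$ beyond a larger radius $R'$ and normalizing therefore gives the minimizer for $R'$. So $a_*$ is independent of $R$. By monotonicity in $W$, $a_*$ is at most the range of $v_a$, and thus $a_*<r_0a$.

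Let $\zeta(z)=\int_0^zs$. Let $0\le\eta_0\le1$ be smooth, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. Define
$$\chi_1=\eta_0\Big(\frac{|x|}a\Big)\,\eta_0\Big(\frac{|\zeta(z_1)-\zeta(z_2)|}a\Big),\qquad\kappa(x)=a^{-2}\log_+\frac{Ra}{|x|},\qquad J=a+\mathbf 1_{|\zeta(z_1)-\zeta(z_2)|\le Ra}.$$
Then $\chi_1=1$ on the support of $v_a$. Since $\zeta'=s$ and $\mathcal A\zeta=3s'$ are bounded,
$$a^{-2}\chi_1+|\nabla\chi_1|^2+|\mathsf h_0\chi_1|\le C\kappa J,\qquad\int\kappa\le C,\qquad\sup_{z_1}\int J\,s(z_2)\,dz_2\le Ca.\tag{7}$$

We also use the soft potentials
$$v_1'=\min(v_a,a^{-2}),\qquad v_2'=a\,a_*^{-2}\mathbf 1_{|x|\le a_*}.$$

**Lemma 5.** *We have $\mathcal C(v_a)\asymp a$. Moreover, let $\ell\ge r_0a$, $|z_2|\le1$ and $i\in\{1,2\}$. For functions $f(x,z_1)$ on $Z=\{|x|<\ell\}\times\mathbb R$,*
$$\ell^{-2}\int_Zf^2\le C\big(a^{-1}+\log_+\ell+\ell^{-2}\big)\int_Z\big(|\nabla f|^2+v_i'f^2\big).\tag{8}$$

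*Proof.* Let $\mathcal D$ be the integral on the right. By the Poincaré inequality, the left side is at most $C\bar f_Z^2+C(1+\ell^{-2})\mathcal D$. So it suffices to bound the mean $\bar f_Z$.

We use a standard planar fact. The means of a function over concentric discs of radii $r<r'$ differ by at most $C(1+\log(r'/r))^{1/2}$ times the $L^2$ norm of its gradient on the larger disc.

Let $i=1$. Let $f_t$ be the Lebesgue mean of $f$ over $\{|x|<\min(t,\ell),\ |z_1-z_2|<t\}$. We take $t=2^jr_0a$, up to the first value $t\ge R$. On these sets $\sigma$ is comparable to Lebesgue measure.

The Neumann ground state energy of $-\Delta+\min(v,1)$ on a fixed cylinder is positive. By scaling, $f_{r_0a}^2\le C\mathcal D/a$. The Poincaré inequality on convex sets gives
$$|f_t-f_{2t}|\le C(t^{-1/2}+t^{1/2}\ell^{-1})\mathcal D^{1/2}.$$
These differences sum to at most $C(a^{-1/2}+\ell^{-1})\mathcal D^{1/2}$.

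By the Poincaré inequality again, the last $f_t$ differs from the $d\mathbf x$-mean over $\{|x|<\min(t,\ell)\}\times\mathbb R$ by at most $C(1+\ell^{-1})\mathcal D^{1/2}$. The planar fact, applied to $\Pi f$, now proves (8) for $i=1$.

The trial function $1-\chi_1$ gives $\mathcal C(v_a)\le Ca$. Conversely, (6) and (8) with $\ell=R$ give
$$1\le C\|1-\psi_R\|_2^2+C\int_{|x|<R,\,|z_2|\le1}\psi_R^2\le Ca^{-1}\mathcal C(v_a).$$

For $i=2$, the squared mean of $\Pi f$ over $|x|<a_*$ is at most $C\mathcal D/a$. Apply the planar fact with $\log(\ell/a_*)\le\log_+\ell+C/a$. ∎

Thus $\log(R/a_*)\asymp1/a$. Note that $a_*<Ra/4$, that $\rho\le1/a$, and that $g\to0$ as $\varepsilon\to0$. It follows that
$$\log\frac{Ra}{a_*}\ge\frac ca,\qquad\log\frac1{\rho a_*^2}\asymp\frac1g.\tag{9}$$

### 2.2 Collision probabilities

Call $W$ *admissible* if it is bounded, nonnegative, radial in $x$, symmetric in $z_1,z_2$, and vanishes outside $\{\chi_1=1\}\cup\{|x|\le a_*\}$. For such $W$ put
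$$\mathsf h=\mathsf h_0+W,\quad P_t=e^{-t\mathsf h},\quad G=(1+\mathsf h)^{-1},\quad\varphi_t=P_t1,\quad p_t=1-\varphi_t,\quad u=G1 .$$
A superscript $0$ refers to $W=0$. The kernels of $P_t$ and $G$ are positive and decrease in $W$. The function $\varphi_t$ decreases in $t$, so $\varphi_1\le Cu$. Finally, set
$$\|f\|_\sharp=\int(1+|x|^2)\,\|f(x,\cdot)\|_{L^2(\sigma\otimes\sigma)}\,dx .$$

**Lemma 6.** *For admissible $W$ we have $\|1-u\|_\sharp\le Ca$. Uniformly in $z_1$,*
$$\int p_t\,dx\,\sigma(dz_2)\le Ca(t+a^2)\quad(t\ge0),\qquad\int p_t^2\,dx\,\sigma(dz_2)\le Ca^2t\quad(t\ge1).\tag{10}$$
*Also $\|G^0v_i'\|_\sharp\le Ca$ for $i=1,2$.*

*Proof.* Let
$$\chi=\chi_1+\eta_0\Big(\frac{|x|}a\Big)\frac{\log\big(Ra/\max(|x|,a_*)\big)}{\log(Ra/a_*)}.$$
The second term is superharmonic for $|x|<r_0a$. By (7) and (9), $\chi\le Ca^2\kappa J$ and $-\mathsf h_0\chi\le C\kappa J$. Also $W\chi\ge W$.

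Since $(\partial_t+\mathsf h)p_t=W$ and $p_0=0$, the maximum principle gives
$$p_t\le\chi+C\int_0^tP_r^0(\kappa J)\,dr,\qquad\text{hence}\qquad 1-u\le\chi+CG^0(\kappa J).$$
Now $P^0_r(\kappa J)=(e^{2r\Delta}\kappa)(e^{r\mathcal A_1}e^{r\mathcal A_2}J)$.

- The first factor has $L^1$ norm at most $C$, $L^2$ norm at most $Cr^{-1/2}$, and second moment at most $C(1+r)$.
- By (5) and (7), the second factor has $L^1(\sigma(dz_2))$ norm at most $Ca$ and $L^2(\sigma(dz_2))$ norm at most $Ca(1+r^{-1/4})$. This is uniform in $z_1$, because $e^{r\mathcal A_1}$ is an average.

At fixed $z_1$ we have $\|\chi\|_1\le Ca^3$ and $\|\chi\|_2\le Ca^{3/2}$. Also $\|\chi\|_\sharp\le Ca^{5/2}$. Integrating in $r$ proves the bounds on $p_t$ and $1-u$.

For the last claim use $v_1'\le C\kappa J$, and the fact that $v_2'$ is $z$-independent with integral $\pi a$. ∎

### 2.3 A family of potentials

For a large cutoff $\Omega$, put $v_1=\min(v_a,\Omega)$ and $v_2=\min(v_{\rm hd},\Omega)$. No constant below depends on $\Omega$.

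Let $v_i''=v_i-v_i'\ge0$. Let $u_i$ be the function $u$ for the potential $v_i''$, and let $w_i=1-u_i$. For $0\le\lambda\le1$ define
$$W_i^\lambda=\lambda v_i'+\frac{\lambda v_i''u_i}{1-\lambda w_i},\qquad\partial_\lambda W_i^\lambda=v_i'+\frac{v_i''u_i}{(1-\lambda w_i)^2}.$$
Since $u_i\ge(1+\Omega)^{-1}$, this is a smooth increasing path of admissible potentials from $0$ to $v_i$. From now on,
$$W=W_1^{\lambda_1}+W_2^{\lambda_2},\qquad\dot W_i=\partial_{\lambda_i}W\ge0.$$
The minimizer $\psi_R$ depends smoothly on $(\lambda_1,\lambda_2)$, and
$$\partial_{\lambda_i}\mathcal C(W)=\int\dot W_i\psi^2.\tag{11}$$

**Lemma 7.**

1. *There is $\omega_i\ge0$ with $\|\omega_i\|_\sharp\le Ca$ such that $\int\dot W_i(GF)^2\le\int\omega_iF^2$ for all $F\ge0$. In particular, $\int\dot W_iu^2\le Ca$.*
2. *$\int\dot W_iu\le Ca/(1-\lambda_i)$.*
3. *$\int\dot W_i\varphi_{a^2}^2\le d_i(\lambda_i)$ for a function $d_i$ with $\int_0^1d_i\le Ca$.*
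4. *If $\lambda_1,\lambda_2\le\frac12$, then $\mathcal C(W)\le Ca(\lambda_1+\lambda_2)$.*

*Proof.* Write $\lambda=\lambda_i$ and $\widetilde W=W_i^\lambda-\lambda v_i'\le W$. From $(1+\mathsf h_0)w_i=v_i''u_i$ we get $\int v_i''u_i=\int w_i\le Ca$, and
$$(1+\mathsf h_0+\widetilde W)(1-\lambda w_i)=1,\qquad(1+\mathsf h_0+\widetilde W)w_i=\frac{v_i''u_i}{1-\lambda w_i}.$$
The first identity gives $u\le1-\lambda w_i$. Hence $\dot W_iu\le v_i'+v_i''u_i/(1-\lambda w_i)$, which proves part 2.

The second identity then gives $G(\dot W_iu)\le\omega_i:=G^0v_i'+w_i$. Part 1 follows from Lemma 6 and the Cauchy–Schwarz inequality $(GF)^2\le u\,G(F^2)$.

For part 3, let $\varphi_t^\lambda\ge\varphi_t$ correspond to $W_i^\lambda$ alone, and take $t=a^2$. By Duhamel's formula,
$$\partial_\lambda\int(1-\varphi_t^\lambda)=\int_0^t\!\!\int\dot W_i\,\varphi^\lambda_r\varphi^\lambda_{t-r}\,d\xi\,dr\ \ge\ t\int\dot W_i(\varphi_t^\lambda)^2=:t\,d_i(\lambda).$$
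Integrate in $\lambda$ and use (10).

Part 4 follows from $\mathcal C(W)\le\int W$. ∎

### 2.4 Approximate solutions of the scattering equation

In the next lemma, functions take values in a real Hilbert space with norm $|\cdot|$.

**Lemma 8.** *We have $\int\dot W_i\psi^2\le Ca$. If $b\in D(\mathsf h)$ is radial in $x$ and $\mathbf c$ is the value of $\Pi b$ at $|x|=R$, then*
$$\int\dot W_i\,|b-\psi\mathbf c|^2\le Ca\,\|\mathsf hb\|_\infty^2 .$$

*Proof. Step 1.* Suppose that $y\in D(\mathsf h)$ satisfies
$$\|\mathsf hy\|_\infty\le C,\qquad\sup_{x_0}\int_{|x-x_0|<1}|y|^2d\xi\le C.\tag{12}$$
We claim that $\int\dot W_i|y|^2\le Ca$.

Put $F=|y|$ and $\|F\|_*=\sup_x\|F(x,\cdot)\|_{L^2(\sigma\otimes\sigma)}$. The identity $y=P_1y+\int_0^1P_t\mathsf hy\,dt$ gives $F\le P_1^0F+C'$. With (12), this implies $\|F\|_*\le C$.

Let $F_M=(F-M)_+$. Jensen's inequality gives $F_{M+C'}\le P_1^0F_M$. The Cauchy–Schwarz and Chebyshev inequalities give $\Pi F_M\le(C/M)\|F_M\|_*$. By the gap,
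$$\|F_{M+C'}\|_*\le(C/M+e^{-\gamma})\|F_M\|_* .$$
So $\|F_M\|_*\le Ce^{-cM}$, and therefore $\|F^2\|_*\le C$.

Finally, $y=G(y+\mathsf hy)$ gives $F\le G(F+C)$. The claim follows from Lemma 7(1).

*Step 2.* Let $f=\mathsf hb$, normalized so that $\|f\|_\infty\le1$. Put $\mathsf r=b-\psi\mathbf c$ and
$$\hat{\mathsf r}=\mathsf r-\mathbf 1_{|x|>R}\Pi\mathsf r=b-\mathbf 1_{|x|>R}(\Pi b-\mathbf c)-\psi_R\mathbf c\ \in\mathcal X .$$
For $\phi\in\mathcal X$ we have $Q_W(\hat{\mathsf r},\phi)=\int\langle f,\phi\rangle$. Take $\phi=q^2\hat{\mathsf r}$ with $q=e^{-\delta|x-x_0|}$. Then
$$Q_W(q\hat{\mathsf r})=\int q^2\langle f,\hat{\mathsf r}\rangle+2\delta^2\|q\hat{\mathsf r}\|_2^2 .$$
For a small fixed $\delta$, (6) yields $\|q\hat{\mathsf r}\|_2\le C$, uniformly in $x_0$.

On $R/2<|x|<R$, the radial function $\Pi\mathsf r$ solves $-2\Delta\Pi\mathsf r=\Pi f$ and has bounded $L^2$ norm. By this ordinary differential equation, $|\Pi\mathsf r|+|\nabla\Pi\mathsf r|\le C$ there.

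Let $\eta_1(x)$ be smooth and radial, equal to $0$ for $|x|\le R/2$ and to $1$ for $|x|\ge R$. Then $y=\mathsf r-\eta_1\Pi\mathsf r$ satisfies
$$\mathsf hy=f-\eta_1\Pi f+4\nabla\eta_1\cdot\nabla\Pi\mathsf r+2(\Delta\eta_1)\Pi\mathsf r .$$
So (12) holds, and $y=\mathsf r$ on the support of $\dot W_i$. This proves the second assertion.

For the first assertion, apply Step 1 in the same way to $y=\psi-\eta_1\Pi\psi$, using $\|1-\psi_R\|_2^2\le C\,\mathcal C(W)\le C$. ∎

## 3. A priori bounds on the ground state

In this section and the next we assume
$$\max(\lambda_1,\lambda_2)\ge c_1\tag{13}$$
for a fixed $c_1>0$. Then $W\ge c_1v_i'$ for $i=1$ or $i=2$.

To obtain bounds that are uniform in $z$, we add the weak potential $U(z)=K_1m\,\mathbf 1_{s(z)<m}$, with a constant $K_1$ fixed below. Note that $\int U\,d\sigma\le CK_1m^2$. Let
$$H_n=\sum_{i=1}^n\big(-\mathcal L_i+V(x_i)+U(z_i)\big)+\sum_{i<j}W_{ij},$$
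with ground state energy $E_n$ and $E_0=0$. Its ground state on the full tensor product is unique, positive and symmetric. Let $\Psi$ be the normalized ground state of $H_N$.

**Lemma 9.** *For $0\le n<N$ we have $0\le E_{n+1}-E_n\le C_1m$, with $C_1$ independent of $K_1$.*

*Proof.* The lower bound is clear. By (V1) and (V2), $V\le Cm$ on a square of area $\max(N/\rho,1/m)$. Let $\phi$ be the normalized Dirichlet ground state of this square. Then $\phi^2\le4\rho/N$, and for small $\varepsilon_0$,
$$\int\big(|\nabla\phi|^2+(V+U)\phi^2\big)\le Cm.$$

Put $b=\rho^{-1/2}/10\ge Ra$ and
$$f=(1-\chi_1)\min\Big\{1,\frac{\log_+(|x|/a_*)}{\log(b/a_*)}\Big\}.$$
Then $Wf=0$, and $f=1$ for $|x|\ge b$. By (9), the second factor is at most $Cg/a$ on the support of $\chi_1$. So (7) gives
$$\sup_{\mathbf y}\int|\nabla f|^2(\mathbf x,\mathbf y)\,d\mathbf x\le C\big(a(g/a)^2+g\big)\le Cg,$$
where the gradient acts on both particles.

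Let $\Psi_n$ be the ground state of $H_n$ and let $F=\min_{1\le j\le n}f(\mathbf x_0,\mathbf x_j)$. The function $\Psi_n\phi(x_0)F$ has squared norm at least $1-4\pi\rho b^2\ge\frac12$. The expectation of $H_{n+1}-E_n$ in it equals
$$\int\Psi_n^2\Big(|\nabla(\phi F)|^2+(V+U)(\mathbf x_0)\phi^2F^2\Big)\le Cm+Cn\frac\rho Ng\le Cm .\qquad∎$$

By the gap, $U\le CK_1m(m-\mathcal A)$ as forms. Together with $E_N\le C_1Nm$, this gives
$$0\le E_N-E_N|_{U=0}\le CK_1Nm^2.\tag{14}$$

Let $\varrho_k=\int\Psi^2\,d\mathbf x_{k+1}\cdots d\mathbf x_N$.

**Lemma 10.** *For a suitable $K_1$ there is a function $\mathsf n$ on $\mathbb R^2$ such that*
$$\varrho_k\le C(\rho/N)^{k-1}\mathsf n(x_1)\qquad(1\le k\le\min(4,N)),\tag{15}$$
$$\mathsf n\le\frac{C\rho}N,\qquad\mathsf n(x)\le e^{3\sqrt m|x-y|}\mathsf n(y),\qquad\int(m+V)^2\mathsf n\le Cm^2.\tag{16}$$

*Proof. Step 1: local exclusion.* Let $\ell=(K_2\rho)^{-1/2}$ with a constant $K_2\ge1$. For small $\varepsilon_0$ we have $\ell\ge r_0a$ and $\ell^{-2}\le1/a$. So the first bracket on the right of (8) is at most $2/g$.

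Consider two particles in $\square\times\mathbb R$, where $\square$ is a square of side $4\ell$. Let $\mathcal G$ be the set where $x_2$ lies in the central square of side $2\ell$, $|z_2|\le1$, and $|x_1-x_2|<\ell$.

By (8), $\int_{\mathcal G}F^2$ is at most $C\ell^2/g$ times the Neumann energy of $F$. Since $\mathcal G$ carries a fixed fraction of the total measure, the Poincaré inequality gives
$$\int F^2\le C\int_{\mathcal G}F^2+C(1+\ell^2)\int|\nabla F|^2.$$
Hence the two-particle Neumann energy is at least $2\Gamma$, where $\Gamma=cg/\ell^2=cK_2m$.

For $n\ge2$ particles, bound the Hamiltonian below by $(n-1)^{-1}$ times the sum of the two-particle Hamiltonians. This shows that $n$ particles in the cell have energy at least $\Gamma(n-1)$, for every $n\ge0$.

*Step 2: averaged densities.* Let $\theta(x)=\exp(-\sqrt{1+9m|x|^2})$, so that $\Delta\theta\le9m\theta$. For points $y_1,\dots,y_k\in\mathbb R^2$ put
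$$\vartheta_k=\prod_{i\le k}\theta(x_i-y_i),\qquad M_k=\int\vartheta_k\Psi^2,\qquad M_0=1.$$
Test the eigenvalue equation with $\vartheta_k\Psi$, and use $H_{N-k}\ge E_{N-k}$ in the last $N-k$ variables. By Lemma 9, after dropping nonnegative terms,
$$\int\vartheta_k\Big(|\nabla_k\Psi|^2+V(x_k)\Psi^2+\tfrac12\sum_{j>k}W_{kj}\Psi^2\Big)\le CmM_k.\tag{17}$$

Now fix $\mathbf x_1,\dots,\mathbf x_{k-1}$ and symmetrize the left side over the other $N'=N-k+1$ particles. Tile the plane by the squares of Step 1. Since $m\ell^2\le1$, the weight $\theta$ varies on each square by a bounded factor, independent of $K_2$.

Replace $\theta(\cdot-y_k)$ by its infimum $\theta_\square$ on each square. Apply Step 1 for each assignment of the $N'$ particles to the squares, with occupation numbers $n_\square$. This gives
$$CmN'M_k\ge\Gamma\int\vartheta_{k-1}\sum_\square\theta_\square(n_\square-1)\Psi^2\ge\Gamma\Big(cN'M_k-\frac C{m\ell^2}M_{k-1}\Big).$$
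Fix $K_2$ large enough to absorb the left side. Since $N'\ge N/4$,
$$M_k\le\frac{C\rho}{Nm}M_{k-1}.\tag{18}$$

Define $\mathsf n(y)=m\int\theta(x-y)\varrho_1\,d\mathbf x$. The first two bounds in (16) follow at once.

Let $\widetilde V=m+V$. By (V1), $m\,\theta*\widetilde V^j\asymp\widetilde V^j$ for $j=0,1,2$. Multiply (17) for $k=1$ by $m\widetilde V(y_1)^j$ and integrate in $y_1$. This yields
$$\int\widetilde V^{j+1}\varrho_1\le Cm\int\widetilde V^j\varrho_1\qquad(j=0,1).$$
Hence $\int\widetilde V^2\mathsf n\le C\int\widetilde V^2\varrho_1\le Cm^2$.

*Step 3: pointwise bounds.* Let $\tau=1/m$. In the Feynman–Kac formula for $\Psi=e^{-\tau(H_N-E_N)}\Psi$, drop all potentials involving particles $1,\dots,k$ except $U$. Take the norm in the other variables. By Minkowski's inequality and Lemma 9,
$$\sqrt{\varrho_k}\le e^{kC_1}\big(e^{\tau(\mathcal L-U)}\big)^{\otimes k}\sqrt{\varrho_k}.\tag{19}$$

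We claim that, for $f\ge0$ and small $m$,
$$e^{\tau(\mathcal A-U)}f\le e^{-K_1/2}e^{\tau\mathcal A}f+2\|f\|_{L^2(\sigma)}.$$
Paths that avoid $\{s\ge m\}$ up to time $\tau/2$ give the first term. For the others, use the strong Markov property at the entrance time. By (5) and the gap, at points with $s(z)\ge m$ and times $t\ge\tau/2$,
$$e^{t\mathcal A}f(z)\le\big(1+Cm^{-1}e^{-\gamma/(2m)}\big)\|f\|_{L^2(\sigma)}\le2\|f\|_{L^2(\sigma)}.$$
This proves the claim. Consequently,
$$\big(e^{\tau(\mathcal L-U)}f\big)^2\le e^{\tau\Delta_x}\big(2e^{-K_1}e^{\tau\mathcal A}+8\Pi\big)f^2.$$

Apply this in each variable in (19). We obtain
$$\varrho_k\le e^{\tau\Delta}\big(\delta\,\mathcal M\varrho_k+C\,\Pi\varrho_k\big),\qquad\delta\le Ce^{-K_1}.$$
Here $\Delta$ acts on $\mathbb R^{2k}$, and $\mathcal M$ is a Markov operator in the transverse variables that preserves $\sigma^{\otimes k}$. Fix $K_1$ so that $\delta\le e^{-40}$, and iterate. The remainder tends to zero in $L^1$, so
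$$\varrho_k\le C\sum_{j\ge1}e^{-40j}e^{j\tau\Delta}\Pi\varrho_k.$$
The planar heat kernel at time $j\tau$ is at most $Cme^{9j}\theta$. Since $k\le4$, we get $\varrho_k(\mathbf y_1,\dots,\mathbf y_k)\le Cm^kM_k$. Now (18) gives (15). ∎

## 4. Decoupling one pair

Put $x=x_1-x_2$ and $X=(x_1+x_2)/2$. We regard
$$A=\sqrt{N/\rho}\;\Psi$$
as a function of $\xi=(x,z_1,z_2)$ with values in $\mathcal K=L^2(dX\,d\mathbf x_3\cdots d\mathbf x_N)$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\mathcal K$, and $\|\cdot\|_\infty=\sup_\xi|\cdot|$.

Define
$$\mathsf K=-\tfrac12\Delta_X+H_{N-2}-E_{N-2}\ge0,\qquad\mu=E_N-E_{N-2}\in[0,Cm],$$
$$T_t=P_t\otimes e^{-t\mathsf K},\qquad A_t=e^{\mu t}T_tA .$$
Recall that $m\le\varepsilon=\rho a$.

**Lemma 11.** *We have $\|A\|_\infty\le C$. As a function of all particle coordinates, $A_t$ is positive and increasing in $t$. Moreover,*
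$$\|A_t-A\|_\infty\le C\big(\varepsilon t+\sqrt{a\varepsilon t}\big)\qquad(1\le t\le1/\varepsilon),\tag{20}$$
$$0\le\big\langle e^{-r\mathsf K}A(\xi'),(A_t-A)(\xi)\big\rangle\le C\varepsilon(t+a^2)\qquad(0\le r,t\le3;\ \text{all }\xi,\xi').\tag{21}$$

*Proof.* The first bound follows from (15) with $k=2$ and $\int\mathsf n\le C$.

Compare the Feynman–Kac formulas for $A_t$ and for $A=e^{-t(H_N-E_N)}A$. They differ only by the omission, in $A_t$, of the potentials $(V+U)(\mathbf x_i)$ and $W_{ij}$ with $i\le2<j$. So $A_t\ge A$. Monotonicity follows from
$$A_{t+r}-A_t=e^{\mu t}T_t(A_r-A).\tag{22}$$

Since $1-e^{-\sum\alpha_j}\le\sum(1-e^{-\alpha_j})$ for $\alpha_j\ge0$,
$$0\le A_t-A\le\sum_{i=1,2}\Big(Z_i+\sum_{j\ge3}Z_{ij}\Big),$$
where
$$Z_{ij}=e^{tE_N}\,\mathbb E\Big[\big(1-e^{-\int_0^tW_{ij}}\big)\,e^{-\int_0^t\mathcal U}\,A\big(\mathbf x_1(t),\dots,\mathbf x_N(t)\big)\Big].$$
The paths are independent diffusions with generator $\mathcal L$, and $\mathcal U$ is the potential energy of particles $3,\dots,N$ alone. The term $Z_i$ is defined in the same way, with $(V+U)(\mathbf x_i)$ in place of $W_{ij}$.

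Let $S\supset\{1,2,j\}$ have $k\in\{3,4\}$ elements, and let $i'=3-i$. Drop from $\mathcal U$ all terms involving $S$. The remaining particles then evolve by $e^{-tH_{N-k}}$. Take the $L^2$ norm in their variables, and use (15) with $\mathsf n$ evaluated at particle $i'$, whose path is independent of those of $i$ and $j$.

For $t\le1/m$, (16) gives $\mathbb E\sqrt{\mathsf n(x(t))}\le C\sqrt{\mathsf n(x)}$. Therefore
$$\|Z_{ij}\|_{L^2(S^c)}\le C(\rho/N)^{(k-2)/2}\sqrt{\mathsf n(x_{i'})}\;p_t(\mathbf x_i,\mathbf x_j).\tag{23}$$
Similarly, using (V1) and $1-e^{-\alpha}\le\alpha$, the norm of $Z_i$ in $\mathbf x_3,\dots,\mathbf x_N$ is at most $Ct(m+V(x_i))\sqrt{\mathsf n(x_i)}$. By (16), $\|Z_i\|_\infty\le Cmt$.

Expand $|\sum_jZ_{ij}|^2$. Use (23) with $k=3$ for the diagonal terms and with $k=4$ for the others. This gives
$$\Big|\sum_jZ_{ij}\Big|^2\le C\sup_{\mathbf x}\Big[\rho\int p_t(\mathbf x,\mathbf y)^2d\mathbf y+\Big(\rho\int p_t(\mathbf x,\mathbf y)\,d\mathbf y\Big)^2\Big].$$
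Now (10) proves (20).

For (21), drop the potentials involving particle $j$ in $e^{-r\mathsf K}$, and use (15) with $k=3$. The norm of $e^{-r\mathsf K}A(\xi')$ in all variables other than $X$ and $\mathbf x_j$ is then at most $C(\rho/N)^{1/2}\sqrt{\mathsf n(X+x'/2)}$. By (23), (10) and the Cauchy–Schwarz inequality in $X$,
$$\langle e^{-r\mathsf K}A(\xi'),Z_{ij}(\xi)\rangle\le C\frac\rho N\,a(t+a^2).$$
Sum over $j$ and add the contribution $Cmt$ of $Z_i$. ∎

The central estimate says that the pair density $|A|^2$, tested against $\dot W_i$, is close to a multiple of $\psi^2$. Put
$$\Theta^2=\varepsilon(1+a\log^2\varepsilon)\le1.$$

**Proposition 12.** *There are functions $\mathcal E_i\ge0$ with $\int_0^1\mathcal E_i\le Ca\Theta^2$ such that the following holds. Whenever (13) is satisfied, there is $\mathbf c\in\mathcal K$ with $|\mathbf c|\le C$ and*
$$\Big|\int\dot W_i\big(|A|^2-|\mathbf c|^2\psi^2\big)d\xi\Big|\le\mathcal E_i(\lambda_i)\qquad(i=1,2).$$

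*Proof.* Let $B=\int_1^2A_t\,dt$. Let $B^\circ$ be its average over rotations of $x$, and let $\mathbf c$ be the value of $\Pi B^\circ$ at $|x|=R$. Then $|\mathbf c|\le\|B\|_\infty\le C$. We pass from $A$ to $B$, then to $B^\circ$, then to $\psi\mathbf c$.

*Step 1: from $A$ to $B$.* Since $0\le A\le B\le A_2$,
$$0\le|B|^2-|A|^2\le2\langle A_2,A_2-A_{a^2}\rangle+2\langle A_2,A_{a^2}-A\rangle .$$
Write $A_2$ and, by (22), $A_2-A_{a^2}$ as integrals against the kernels of $P_2$ and $P_{a^2}$. These kernels have masses $\varphi_2$ and $\varphi_{a^2}$.

By (21), the first inner product is at most $C\varepsilon\varphi_2\varphi_{a^2}\le C\varepsilon\varphi_{a^2}^2$, and the second is at most $C\varepsilon a^2\varphi_2$. The second is also at most $|A_2|^2\le C\varphi_2^2$. Since $\varphi_2\le Cu$, Lemma 7 gives
$$0\le\int\dot W_i(|B|^2-|A|^2)\le C\varepsilon\,d_i(\lambda_i)+Ca\min\Big\{1,\frac{\varepsilon a^2}{1-\lambda_i}\Big\}.\tag{24}$$
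The integral of the right side over $\lambda_i\in[0,1]$ is at most $Ca\varepsilon(1+a^2|\log(\varepsilon a^2)|)\le Ca\Theta^2$.

*Step 2: a dyadic decomposition.* Choose $n$ with $1/(2\varepsilon)<2^n\le1/\varepsilon$. Write
$$A_1=A_{2^n}-\sum_{j=0}^{n-1}(A_{2^{j+1}}-A_{2^j}).$$
By (20), (22) and $\|A\|_\infty\le C$, this has the form
$$A_1=\sum_{j=0}^nT_{2^j}\Phi_j,\qquad\|\Phi_j\|_\infty\le C\big(\varepsilon2^j+\sqrt{a\varepsilon2^j}\big).$$
In particular,
$$\sum_j2^{-j/2}\|\Phi_j\|_\infty\le C\big(\sqrt\varepsilon+\sqrt{a\varepsilon}\,|\log\varepsilon|\big)\le C\Theta.\tag{25}$$
Since $B=\int_0^1e^{\mu t}T_tA_1\,dt$, the spectral theorem for $\mathsf K$ gives
$$\|\mathsf K^{1/2}B\|_\infty+\|\mathsf KB\|_\infty\le C\Theta.\tag{26}$$

*Step 3: from $B$ to $B^\circ$.* Let $\mathcal R$ be the reflection of $x$ in a line through the origin. It commutes with $P_t$. On $\mathcal R$-odd functions, $P_t$ acts as the semigroup killed on that line. The probability of avoiding the line up to time $t$ is at most $C|x|t^{-1/2}$. Therefore
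$$|T_t(\Phi-\Phi\circ\mathcal R)|\le C|x|t^{-1/2}\|\Phi\|_\infty .$$
Averaging over lines and using (25) gives $|A_1-A_1^\circ|\le C\Theta|x|$. Hence $|B-B^\circ|\le C\Theta\,G(|x|)$. By orthogonality in the angle and Lemma 7(1),
$$\int\dot W_i(|B|^2-|B^\circ|^2)=\int\dot W_i|B-B^\circ|^2\le Ca\Theta^2.\tag{27}$$

*Step 4: from $B^\circ$ to $\psi\mathbf c$.* We have
$$\mathsf hB=-\mathsf KB+\mu B-(A_2-A_1).$$
By (20) and (26), $\|\mathsf hB\|_\infty\le C\Theta$.

A better bound holds after pairing with a value of $B$. Use (26) with one factor $\mathsf K^{1/2}$ on each side, and use (21) together with $0\le A_2-A_1\le A_2-A$. This gives
$$|\langle B(\xi'),\mathsf hB(\xi)\rangle|\le C\Theta^2\qquad\text{for all }\xi,\xi' .$$
Since $\mathbf c$ is a limit of averages of values of $B$, the scalar function $b=\langle\mathbf c,B^\circ\rangle$ satisfies $\|\mathsf hb\|_\infty\le C\Theta^2$. Also $\Pi b=|\mathbf c|^2$ at $|x|=R$. Now
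$$|B^\circ|^2-\psi^2|\mathbf c|^2=|B^\circ-\psi\mathbf c|^2+2\psi\,(b-\psi|\mathbf c|^2).$$
Apply Lemma 8 to $B^\circ$ and to $b$, and use the Cauchy–Schwarz inequality on the last term:
$$\Big|\int\dot W_i\big(|B^\circ|^2-\psi^2|\mathbf c|^2\big)\Big|\le Ca\Theta^2+C\,a^{1/2}(a\Theta^4)^{1/2}\le Ca\Theta^2.\tag{28}$$
Adding (24), (27) and (28) completes the proof. ∎

## 5. Proof of Theorem 1 and its corollaries

**Finite $N$.** By the Hellmann–Feynman formula,
$$\partial_{\lambda_i}E_N=\tfrac12(N-1)\rho\int\dot W_i|A|^2.$$
By (11) and Proposition 12, wherever (13) holds,
$$|dE_N|\le CN\rho\big(|d\mathcal C|+\mathcal E_1(\lambda_1)|d\lambda_1|+\mathcal E_2(\lambda_2)|d\lambda_2|\big).\tag{29}$$

We now join $(1,0)$ to $(0,1)$. For small $\delta>0$, the function $\mathcal C_\delta=\mathcal C+\delta(\lambda_1+\lambda_2)$ has strictly positive partial derivatives. Suppose that $\mathcal C_\delta(1,0)\ge\mathcal C_\delta(0,1)=:c_*$; the other case is symmetric.

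First decrease $\lambda_1$ along $\lambda_2=0$ until $\mathcal C_\delta=c_*$. Then follow the level set $\{\mathcal C_\delta=c_*\}$. This level set is the graph of a decreasing $C^1$ function of $\lambda_2\in[0,1]$, because $\mathcal C_\delta(0,\lambda_2)\le c_*\le\mathcal C_\delta(1,\lambda_2)$.

Both $\lambda_i$ are monotone on this path, and
$$\int|d\mathcal C|\le|\mathcal C(v_1)-\mathcal C(v_2)|+2\delta,\qquad\mathcal C\ge\min_i\mathcal C(v_i)-\delta .$$
By monotone convergence of forms, $\mathcal C(v_1)$ and $\mathcal C(v_2)$ both tend to $\mathcal C(v_a)\ge ca$ as $\Omega\to\infty$. So Lemma 7(4) shows that, for large $\Omega$ and small $\delta$, (13) holds along the path with a fixed $c_1$.

Integrate (29), remove $U$ by (14), and let $\delta\to0$. The ground state energies with interactions $v_1$ and $v_2$ then differ by at most
$$CN\rho\big(|\mathcal C(v_1)-\mathcal C(v_2)|+a\Theta^2\big)+CNm^2 .$$
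For $v_2$ the transverse variables separate. By monotone convergence of forms with compact resolvent, the two energies tend to $E_N^{\rm 3D}$ and $E_N^{\rm hd}$ as $\Omega\to\infty$. Since $\rho a\Theta^2=\varepsilon^2(1+a\log^2\varepsilon)$ and $m\le\varepsilon$, this proves (4).

**Thermodynamic limit.** We use the standard fact [R] that the Dirichlet energy per particle converges along any sequence of growing squares whose densities tend to $\rho$.

Let $\Lambda$ be a square of side $L=\sqrt{N/\rho}$, and let $V=m^2\operatorname{dist}(\cdot,\Lambda)^2$. Then (V1) and (V2) hold with $C_0=1$. In either model, the energy in this trap is at most the Dirichlet energy $E_N^D(\Lambda)$.

For a lower bound, apply the IMS localization formula to each particle. Use a two-element partition of unity that varies at distances between $\sqrt L$ and $2\sqrt L$ from $\Lambda$. The energy is at least
$$\min_n\big[E_n^D(\Lambda')+(N-n)m^2L\big]-CN/L,$$
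where $\Lambda'$ has side $L+4\sqrt L$. The upper bound forces $N-n=O(N/L)$ at the minimum. So the trapped energies per particle converge to $e(\rho)$ and $e^{\rm hd}(\rho)$, and (4) passes to the limit. ∎

**Proof of Corollary 2.** The equation for $\rho$ has a unique solution, because its left side increases from $0$ to $\infty$ and its right side decreases. Since $m\ge L^{-2}$,
$$V(x)\le CV(y)+Cm(\sqrt m|x-y|)^\alpha,$$
which gives (V1). Condition (V2) holds on the centred square.

Lemma 9 gives $E_N^{\rm hd}\le CNm$. For the lower bound take $W=v_2$. By Lemma 10, $\varrho_1\le C\rho/N$, so half of the mass of $\varrho_1$ lies outside a centred disc of area $cN/\rho$. Hence
$$E_N/N\ge cL^{-2}\big(N/(\rho L^2)\big)^{\alpha/2}.$$
The one-particle energy also gives $E_N/N\ge cL^{-2}$. By (14), $E_N^{\rm hd}\ge cNm$. Now divide (4) by $m$ and use (3). ∎

**Proof of Corollary 3.** By (9), $Y\asymp g$. For $\rho\le\frac12$ we have $a/g\le C|\log\rho|$. Since $a\log^2a$ is bounded, we also have $1+a\log^2(\rho a)\le C\log^2\rho$. So the right side of (4) is at most $C\rho Y^2\cdot\rho\log^4\rho$. Combine this with (1).

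At fixed $a$, $\rho$ is a constant times $e^{-1/Y}$, which gives the last assertion. ∎

## 6. Proof of Theorem 4

### Part (i)

Let $\beta=s'/s$. It is a global solution of $\beta'=V^\perp-e^\perp-\beta^2$. Absence of blow-up forces
$$|\beta(z)|\le C\Big(1+\sup_{|z'-z|\le1}|V^\perp(z')|^{1/2}\Big).$$
Thus $|\beta'|\le Ce^{C|z|}$, while $s$ decays faster than any exponential.

Put $\mathbf r=(x,z)$ with $z=z_1-z_2$, and $r=|\mathbf r|$. On functions of $\mathbf r$,
$$\mathsf h_0=-2\Delta_{\mathbf r}-2(\beta(z_1)-\beta(z_2))\partial_z .$$
The marginal density of $z$ is $\int s(z'+z)^2s(z')^2dz'=I+O(z^2)$, because $s^2\in H^1$.

*Second-order expansion.* Let $1-w$ be the three-dimensional zero-energy scattering solution of $v_a$. Then $\nu=-2\Delta w$ is a positive measure of mass $8\pi a$, supported in $r\le r_0a$. Moreover $0\le w\le a/r$ and $|\nabla w|\le a/r^2$, with $w=a/r$ for $r\ge r_0a$.

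Fix a smooth cutoff $\eta_2(\mathbf r)$, equal to $1$ near $0$ and supported in $r<R$. For small $a$,
$$\mathsf h_0(\eta_2w)=\nu-aq_a,\qquad q_a=2[\Delta,\eta_2]r^{-1}+2(\beta(z_1)-\beta(z_2))\,\partial_z(\eta_2w/a).\tag{30}$$
We have $|q_a|\le Ce^{C|z_1|}r^{-1}\mathbf 1_{r<R}$. By dominated convergence, $q_a\to q_0$ in $L^2(d\xi)$, where $q_0$ is obtained by replacing $w/a$ with $1/r$.

The function $f=1-\eta_2w\in1+\mathcal X$ solves $(\mathsf h_0+v_a)f=aq_a$ weakly, against test functions of finite energy. Hence
$$\mathcal C(v_a)=a\int q_af-a^2\sup_{\phi\in\mathcal X}\Big(2\int q_a\phi-Q_{v_a}(\phi)\Big).$$
Integrating (30) gives $a\int q_a=\int\nu\,d\xi=8\pi aI+O(a^3)$.

The inverse of the form $Q_0$ on $\mathcal X$ is
$$\mathsf G=\big(-2\Delta^{\rm Dir}_{|x|<R}\big)^{-1}\Pi+\int_0^\infty P_t^0(1-\Pi)\,dt .$$
With $(\cdot,\cdot)$ the pairing in $L^2(d\xi)$, the supremum above tends to $(q_0,\mathsf Gq_0)$. The upper bound follows from $Q_{v_a}\ge Q_0$. For the lower bound, test with $(1-\chi_1)\phi$ for bounded $\phi\in\mathcal X$. Such $\phi$ are dense, and $Q_0(\chi_1\phi)\to0$ by (7). Therefore
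$$\mathcal C(v_a)=8\pi aI-a^2\big(q_0,\ \eta_2/r+\mathsf Gq_0\big)+o(a^2).\tag{31}$$

*The coefficient.* For $\mathbf y\in\mathbb R^3$ let $\delta_{\mathbf y}=\delta^3(\mathbf r-\mathbf y)$. By (5), $\|P_t^0\delta_{\mathbf y}\|_2\le Ct^{-3/4}$ for $t\le1$. Together with the gap, this shows that $\mathbf y\mapsto\mathsf G\delta_{\mathbf y}$ is continuous into $L^2$.

Apply $\mathsf G$ to (30), divide by $a$ and let $a\to0$:
$$\eta_2/r+\mathsf Gq_0=8\pi\mathsf G\delta_0 .$$
Take $\mathbf y=(y,0)\to0$. The coefficient in (31) equals $8\pi\lim(\mathsf Gq_0,\delta_{\mathbf y})=(8\pi)^2\mathfrak g$, where
$$\mathfrak g=\lim_{y\to0}\Big[(\mathsf G\delta_0,\delta_{\mathbf y})-\frac I{8\pi|y|}\Big].$$
Inserting the formula for $\mathsf G$, and writing $1/(8\pi|y|)$ as the time integral of the free three-dimensional heat kernel, we get
$$\mathfrak g=\lim_{y\to0}\Big[\frac{I^2}{4\pi}\log\frac R{|y|}+\int_0^\infty\frac{e^{-|y|^2/8t}}{8\pi t}\Big(\mathcal J(t)-I^2-\frac I{\sqrt{8\pi t}}\Big)dt\Big].$$

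For $t\le1$, the Feynman–Kac formula shows that $\mathfrak k_t$ equals the free kernel times $1+O(te^{C|z|+C|z'|})$. Hence $\mathcal J(t)=I/\sqrt{8\pi t}+O(\sqrt t)$. As $t\to\infty$, $\mathcal J(t)\to I^2$ exponentially. So the integral defining $b_\perp$ converges.

Using $\int_0^1e^{-|y|^2/8t}\,dt/t=-\gamma_E-\log(|y|^2/8)+o(1)$, we find
$$8\pi\mathfrak g=I^2\big(\log(R^2/8)+\gamma_E+b_\perp\big).$$
By (2) and (31),
$$\log\frac R{a_*}=\frac1{2aI}+\frac{4\pi\mathfrak g}{I^2}+o(1),$$
which is (i).

### Part (ii)

Take $V=L^{-4}|x|^2$, $a=1/N$ and $\rho=N/L^2$, with $N\ge L^2$. Then $\varepsilon=m=L^{-2}$, and (V1) and (V2) hold with an absolute constant. Let $N\to\infty$ at fixed large $L$.

The three-dimensional Gross–Pitaevskii limit theorem [LSY1, Theorem I.1], with $Na=1$, gives
$$\frac{E_N^{\rm 3D}}N\to\inf_{\|\Phi\|_2=1}\int_{\mathbb R^3}\big(|\nabla\Phi|^2+(V+V^\perp-e^\perp)|\Phi|^2+4\pi|\Phi|^4\big)\,dx\,dz .$$
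By (i), $N/|\log(\rho a_*^2)|\to I$. The two-dimensional limit theorem [LSY2, Theorem 1.1], together with monotonicity in the disc diameter, gives
$$\frac{E_N^{\rm hd}}N\to\min_{\|\phi\|_2=1}\int_{\mathbb R^2}\big(|\nabla\phi|^2+V\phi^2+4\pi I\phi^4\big)\,dx .$$
By scaling, the minimizer $\phi$ has $\int\phi^4=cL^{-2}$.

In the first functional use $\Phi=\phi(x)s_t(z)$, where $s_t=(s-ts^3)/\|s-ts^3\|_2$. Its transverse energy is $e^\perp+O(t^2)$, and
$$\int s_t^4=I-4t\Big(\int s^6-I^2\Big)+O(t^2).$$
Here $\int s^6>I^2$ by the strict Cauchy–Schwarz inequality. Choosing $t$ to be a small multiple of $L^{-2}$ gives
$$\lim_{N\to\infty}\frac{E_N^{\rm 3D}-E_N^{\rm hd}}N\le Ct^2-ctL^{-2}\le-c'L^{-4}=-c'\rho^2a^2 .$$
Finally let $L\to\infty$, with $N$ growing fast enough. ∎
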